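\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz}
\usepackage[paper=letterpaper,text={160mm,220mm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\spc}{\mathfrak{s}}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Knots with $|\tau|\geq 2$ are not smoothly round handle slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lidman, Miller, and Ray found an infinite family of cable knots that are not smoothly round handle slice. We give a simpler proof of their theorem, which applies to every knot with $|\tau|\geq 2$. Lifting a slice disc to a double cover produces an embedded sphere that violates the adjunction inequality.
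\end{abstract}

\maketitle

\section{Introduction}

The round handle problem of Freedman and Krushkal~\cite{FK} is a test for the topological surgery and $s$-cobordism conjectures in dimension four. Together, these conjectures predict that any link with vanishing linking numbers becomes topologically slice after certain round handles are attached to $B^4$. Kim, Powell, and Teichner~\cite{KPT} confirmed the prediction for knots. Lidman, Miller, and Ray~\cite[Theorem~1.1]{LMR} then disproved its smooth analogue, using a family of cables of torus knots. This note gives a simpler proof of their result, in the following stronger form. Here $\tau$ is the concordance invariant of~\cite{OS03}.

\begin{theorem}\label{thm:main}
A knot $K$ with $|\tau(K)|\geq 2$ is not smoothly round handle slice. In particular, for every $m\geq 1$, the $(-2,4m-1)$-cable of $T_{2,6m+1}$ is not smoothly round handle slice.
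\end{theorem}

The difficulty is that the framing induced by a slice disc is unknown. The proof in~\cite{LMR} splits into cases according to this framing, and uses Kirby calculus to reduce to the $d$-invariants of surgeries on $K$ and on its Whitehead double. Showing that these are nonzero takes the Ni--Wu formula~\cite{NW}, the invariant $\nu^+$~\cite{HW}, two cabling formulas~\cite{Hom,Wu}, and Hedden's theorem on Whitehead doubles~\cite{Hed}.

Our proof has no cases and uses none of these results. In a double cover the knot becomes isotopic to the meridian of a $2$-handle, so a slice disc can be capped off to a sphere in a boundary sum of knot traces (Proposition~\ref{prop:sphere}). This sphere violates the adjunction inequality, from which the unknown framing cancels. From Heegaard Floer homology we need only the integer surgery formula, formal properties of cobordism maps, and the Bennequin bound for~$\tau$.

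Capping off a slice disc to contradict adjunction is a familiar strategy; see for example~\cite{AM}. The Floer-theoretic step follows Hayden, Mark, and Piccirillo~\cite{HMP} (see also~\cite{OS03,HR}), and our description of the cover parallels the description of the base in~\cite{KPT}. The new ingredient is Proposition~\ref{prop:sphere}.

\section{Definitions}

All manifolds are smooth and oriented. We write $U$ for the unknot and $X_n(J)$ for the \emph{$n$-trace} of a knot $J$, obtained by attaching an $n$-framed $2$-handle to $B^4$ along $J$.

Given a knot $K\subseteq S^3$, let $\lambda$ be a $0$-framed longitude, and let $\mu$ be a meridian small enough that its spanning disc misses $\lambda$. Choose thin closed tubular neighbourhoods $\nu(\mu)$ and $\nu(\lambda)$, disjoint from each other and from $K$.

\begin{definition}[\cite{FK,KPT,LMR}]
Form $R(K)$ from $B^4$ by attaching a \emph{round $1$-handle} $S^1\times D^2\times[-1,1]$, with its two ends glued to $\nu(\mu)$ and $\nu(\lambda)$ by the $0$-framings. Write $\gamma(K)$ for $K$ regarded as a knot in $\partial R(K)$. We call $K$ \emph{smoothly round handle (RH) slice} if $\gamma(K)$ bounds a smooth, properly embedded disc in $R(K)$.
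\end{definition}

\begin{remark}\label{rem:mirror}
There are two such gluings, which differ by the orientation chosen for $\mu$. Everything below applies to both, so by reflecting $B^4$ we are free to replace $K$ by its mirror image.
\end{remark}

We will use two surfaces in $S^3$ (Figure~\ref{fig}, left). The first is a disc $\Delta$ in the exterior of $\mu\sqcup\lambda$, bounded by a $0$-framed longitude on $\partial\nu(\mu)$. The second is the annulus $A$ running from $K$ to a $0$-framed longitude on $\partial\nu(\lambda)$. It meets $\nu(\mu)$ in one meridional disc $C$. Collapsing the interval factor of the round handle, we regard $R(K)$ as $B^4$ with $\nu(\mu)$ glued directly to $\nu(\lambda)$, in such a way that $\partial\Delta$ is glued to $\partial A\sm K$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\fill[gray!20] (0,0) rectangle (4,1.4);
\fill[gray!60] (2,0.7) circle (0.16);
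\draw[thick] (0,1.4)--(2.2,1.4);
\draw[thick] (2.4,1.4)--(4,1.4) node[right]{$K$};
\draw[thick] (0,0)--(4,0) node[right]{$\lambda$};
\draw[thick,domain=-170:170,samples=70,smooth]
  plot ({2+0.3*cos(\x)},{1.4+0.7*sin(\x)});
\node at (2.5,2.05){$\mu$};
\node at (2.42,0.45){$C$};
\node at (0.7,0.7){$A$};
\node (p) at (7.5,1.9){$B_0^\lambda$};
\node (q) at (10.5,1.9){$B_0^\mu$};
\node (r) at (7.5,0.1){$B_1^\mu$};
\node (u) at (10.5,0.1){$B_1^\lambda$};
\draw[dashed] (p)--(q);
\draw[dashed] (r)--(u);
\draw[very thick] (p)--node[left]{$T_1$}(r);
\draw[very thick] (q)--node[right]{$T_0$}(u);
\end{tikzpicture}
\caption{Part of the annulus $A$ (left). The four balls that make up the double cover of $R(K)$ (right). Solid edges are gluings along solid tori, and dashed edges are gluings along $3$-balls.}
\label{fig}
\end{figure}

\section{Proofs}

\begin{proposition}\label{prop:sphere}
If $K$ is smoothly RH-slice, then
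\[
Z\coloneqq X_1(K)\,\natural\,X_{-1}(U)\,\natural\,X_0(K)
\]
contains a smoothly embedded sphere in the class $aH+(1-a)E+S$ for some $a\in\Z$, where $H$, $E$, and $S$ are generators of the second homology of the three summands, in that order.
\end{proposition}

\begin{proof}
The double cover $\widetilde R$ of $R(K)$ consists of two copies $B_0,B_1$ of $B^4$, glued by
\[
\nu(\mu_0)=\nu(\lambda_1)\qquad\text{and}\qquad \nu(\mu_1)=\nu(\lambda_0).
\]
Here the copy in $B_i$ of a subset of $B^4$ is given the subscript $i$. The deck transformation $t$ exchanges the two balls and preserves orientation. A slice disc for $\gamma(K)$ lifts to disjoint discs $D_0$ and $D_1=tD_0$, with $\partial D_i=K_i$.

\smallskip
\textbf{The cover.} The link $\mu\sqcup\lambda$ is split, so a properly embedded $3$-ball cuts $B^4$ into two $4$-balls $B^\mu\supseteq\nu(\mu)$ and $B^\lambda\supseteq\nu(\lambda)$. Since $\mu$ is a $0$-framed unknot, $B^\mu$ is a $2$-handle with attaching region $\nu(\mu)$ and core parallel to $\Delta$. Hence $T_i\coloneqq B_{1-i}^\lambda\cup B_i^\mu$ is a copy of $X_0(K)$. The pieces $T_0$ and $T_1$ meet in two $3$-balls (Figure~\ref{fig}, right), so
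\[
\widetilde R\cong T_0\,\natural\,T_1\,\natural\,(S^1\times D^3).
\]
In particular, the intersection form of $\widetilde R$ is zero.

Now consider the embedded disc $G\coloneqq A_0\cup\Delta_1$, which has boundary $K_0$. It lies in $\partial\widetilde R$ except for the interior of $C_0$, a meridional disc of $\nu(\mu_0)=\nu(\lambda_1)$. Thus the annulus $G\sm\mathring C_0$ gives an isotopy in $\partial\widetilde R$ from $K_0$ to $\partial C_0$, which is a meridian of the attaching circle $\lambda_1$ of the $2$-handle of $T_0$.

\smallskip
\textbf{The class of the disc.} Let $F$ be a Seifert surface for $K$, with its interior pushed into $B^4$. Orient $D_i$, $F_i$, and $G$ compatibly with $K$. The cycle $F_0-G$ is made of a chain in the ball $B_0$ and the disc $\Delta_1$, which is parallel to the core of the $2$-handle of $T_1$. Its class $S$ therefore generates $H_2(T_1)$, and $S'\coloneqq tS$ generates $H_2(T_0)$. Moreover,
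\[
S\cdot F_1=\pm\lk(\mu,K)=\pm1
\qquad\text{and}\qquad
S'\cdot F_1=S\cdot F_0=\pm\lk(\lambda,K)=0.
\]
Write $x\coloneqq[D_0-F_0]=aS'+bS$. Since $F_0\cap F_1=\emptyset$ and $x\cdot tx=0$, we have
\[
0=D_0\cdot D_1=(F_0+x)\cdot(F_1+tx)=x\cdot F_1+F_0\cdot tx=2\,x\cdot F_1=\pm2b.
\]
So $b=0$, and $[D_0-G]=x+S=aS'+S$.

\smallskip
\textbf{The sphere.} Attach a $(-1)$-framed $2$-handle to $\widetilde R$ along the meridian $\partial C_0\subseteq\partial T_0$, and let $E$ be the class of $C_0$ capped off by the core. Extend $D_0$ by the trace of the above isotopy in a collar, and cap it off by the same core. This gives a smoothly embedded sphere in the class
\[
[D_0-G]+E=aS'+E+S.
\]
After changing the signs of both $a$ and $S'$ if necessary, we have $S'\cdot E=1$. Sliding the $2$-handle of $T_0$ over the new handle identifies the union of $T_0$ and the new handle with $X_1(K)\,\natural\,X_{-1}(U)$, with generators $H=S'+E$ and $E$. Finally, cancel the $1$-handle of $S^1\times D^3$ by attaching a $2$-handle. The result is $Z$, and the sphere has class $aH+(1-a)E+S$.
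\end{proof}

Let $W$ be a compact, connected $4$-manifold with connected boundary and a spin$^c$ structure $\spc$. Removing a ball from $W$ gives a cobordism, and hence a map $\Phi_{W,\spc}\colon\HF(S^3)\to\HF(\partial W)$ on Heegaard Floer homology over $\Z/2$~\cite{OS06}. The next lemma is a weak form of~\cite[Proposition~4.2]{HMP}, and we include its short proof.

\begin{lemma}\label{lem:trace}
Let $\spc$ be a spin$^c$ structure on $X_n(J)$, and let $c$ be the value of $c_1(\spc)$ on a generator of $H_2(X_n(J))$.
\begin{enumerate}
\item[(a)] If $|c|+n<2\tau(J)$, then $\Phi_{X_n(J),\spc}\neq0$.
\item[(b)] If $J=U$ and $|c|+n>0$, then $\Phi_{X_n(J),\spc}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the integer surgery formula~\cite{OS08}, in the form recalled in~\cite[Section~4.1]{HMP}. It identifies $\HF(S^3_n(J))$ with the homology of the mapping cone of a map $\bigoplus_{k\in\Z}\widehat A_k\to\bigoplus_{k\in\Z}\widehat B_k$ with components $v_k\colon\widehat A_k\to\widehat B_k$ and $h_k\colon\widehat A_k\to\widehat B_{k+n}$. Here $H_*(\widehat B_k)=\HF(S^3)=\Z/2$, and $\Phi_{X_n(J),\spc}$ is induced by the inclusion of $\widehat B_s$, where $2s=c+n$. Thus $\Phi_{X_n(J),\spc}=0$ exactly when $H_*(\widehat B_s)$ lies in the image of $\bigoplus_k H_*(\widehat A_k)$. On homology, $v_k=0$ for $k<\tau(J)$ by the definition of $\tau$, and symmetrically $h_k=0$ for $k>-\tau(J)$.

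In (a) we have $s<\tau(J)$ and $s-n>-\tau(J)$, so both maps into $H_*(\widehat B_s)$ vanish. For the unknot, $v_k$ is an isomorphism for $k\geq0$ and $h_k$ is an isomorphism for $k\leq0$. In (b) we have $s>0$ or $s-n<0$, and accordingly the image of $H_*(\widehat A_s)$ or of $H_*(\widehat A_{s-n})$ is exactly $H_*(\widehat B_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:mirror} we may assume that $\tau(K)\geq2$. Suppose that $K$ is smoothly RH-slice, and let $\Sigma\subseteq Z$ be the sphere from Proposition~\ref{prop:sphere}. Let $\spc$ be the spin$^c$ structure on $Z$ for which $c_1(\spc)$ takes the values $-1$, $1$, and $2$ on $H$, $E$, and $S$ respectively. The maps $\Phi$ of $X_1(K)$ and $X_0(K)$ are then nonzero by Lemma~\ref{lem:trace}(a), and that of $X_{-1}(U)$ is the identity by the blow-up formula~\cite{OS06}. The map of a boundary sum is the tensor product of the maps of its summands~\cite[Section~3]{HR}, so $\Phi_{Z,\spc}\neq0$.

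On the other hand, whatever the value of $a$,
\[
\langle c_1(\spc),[\Sigma]\rangle+[\Sigma]^2=(3-2a)+(2a-1)=2>0.
\]
A tubular neighbourhood $N\cong X_{2a-1}(U)$ of $\Sigma$ therefore has $\Phi_{N,\spc|_N}=0$ by Lemma~\ref{lem:trace}(b). Since $2a-1\neq0$, the boundary of $N$ is a rational homology sphere, so the composition law~\cite{OS06} says that $\Phi_{Z,\spc}$ factors through $\Phi_{N,\spc|_N}$. This contradiction proves the first statement.

It remains to check that the cables satisfy the hypothesis. If a knot $J$ is the closure of a braid with $r$ strands and exponent sum $w$, then $2\tau(J)\geq w-r+1$~\cite{Liv}. Up to string orientation, the $(-2,4m-1)$-cable of $T_{2,6m+1}$ is its $(2,1-4m)$-cable. This is the closure of the $4$-braid
\[
(\sigma_2\sigma_1\sigma_3\sigma_2)^{6m+1}\,\sigma_1^{-(16m+1)},
\]
since the first factor alone closes up to the $(2,12m+2)$-cable. The exponent sum is $8m+3$, so $\tau\geq4m\geq2$.
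\end{proof}

Theorem~\ref{thm:main} supplies examples as small as $T_{2,5}$. It does not decide the case of the trefoil, which was raised in~\cite{LMR}, because both applications of Lemma~\ref{lem:trace}(a) need $\tau\geq2$. This leaves the following question.

\begin{question}
Does every smoothly RH-slice knot have $\tau=0$?
\end{question}

\end{document}
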